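\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem~\ref{thm:main}}
\newtheorem*{CorB}{Corollary~\ref{cor:seven}}
\newtheorem*{ThmC}{Theorem~\ref{thm:nine}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}
\def\T{{\mathcal T}}

\begin{document}

\title{A short proof of uniqueness for the Mu transpososome tangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darcy, Luecke and Vazquez proved that the 3-string tangle equations for the Mu protein-DNA complex have only one solution that is rational, is split, has parallel strands, or has few crossings. We give a shorter proof. A single handle addition lemma, proved here, replaces the planarity theory of spatial graphs. A procedure for trimming the ends of a diagram reduces the analysis of small diagrams to two cases. It also shows that the ten crossing bound holds without the {\em in trans} experiment.
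\end{abstract}

\maketitle

Pathania, Jayaram and Harshey \cite{PJH} used difference topology experiments to propose a shape for the three DNA segments held by Mu transposase. Their model is a 3-string tangle, known as the PJH tangle. Darcy, Luecke and Vazquez \cite{DLV} wrote the experiments as tangle equations and called the solutions {\em solution tangles}. They found infinitely many of these, and proved that the PJH tangle is the only one simple enough to be biologically plausible. We reprove all three forms of that uniqueness theorem.

Section 1 recalls the experiments and section 2 states the equations. In section 3 we prove the main result of \cite{DLV}, which is Corollary 3.20 there.\footnote{Numbers refer to the arXiv version of October 2007.}

\begin{ThmA}
A solution tangle that is rational, is split, or has parallel strands is the PJH tangle.
\end{ThmA}

The proof in \cite{DLV} encodes the tangle by a tetrahedral graph. It combines Jaco's handle addition lemma \cite{J} with Thompson's planarity criterion \cite{T}, applied to the graph and to its subgraphs. We keep the idea of adding handles to the tangle exterior, but use neither the graph nor the criterion. Our one tool is a handle addition lemma that counts intersections with given curves. It is a form of a theorem of Wu \cite{Wu1}, and we include a proof. It yields a splitting disk in such good position that the tangle can be read off.

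Sections 4 and 5 treat small diagrams. We erase the ends of the strings for as long as this can be done by a free isotopy. If the tangle is not split, at least six crossings disappear, and what remains is easy to inspect.

\begin{CorB}
A solution tangle that is freely isotopic to a tangle with at most seven crossings is the PJH tangle.
\end{CorB}

\begin{ThmC}
A solution tangle that has a diagram in normal form with at most nine crossings is the PJH tangle.
\end{ThmC}

The first statement is \cite[Corollary 4.5]{DLV}. The bound behind it, that a non-split tangle of three unknotted strings needs eight crossings, is a case of a theorem of Nogueira and Salgueiro \cite[Theorem 2]{NS}. Here it follows from lemmas that section 5 needs anyway. The second statement is \cite[Proposition 5.1]{DLV} with the {\em in trans} hypothesis removed. The original proof uses that hypothesis to organize a long enumeration of diagrams. Ours has two cases, and each ends with a trefoil. Small diagrams have also been searched by computer \cite{D}.

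Apart from standard facts about curves, disks and rational tangles, we quote results only in Lemma~\ref{lem:cap}, where the experimental data are converted into 2-string tangles exactly as in \cite{DLV}. We do not revisit the description of all solutions by graphs, or the planarity theorem for tetrahedral graphs that \cite{DLV} obtains as a by-product.

\section{Experimental background}

Mu transposase binds three sites on an unknotted circle of DNA. The complex is modeled by a ball that contains three strings, with three loops of DNA left outside. In \cite{PJH} the enzyme Cre is made to cut and rejoin two of these loops. The three choices of a pair of loops give the three {\em in cis} deletion experiments. Each produces a $(2,4)$ torus link, which we take to be right-handed, as in \cite{DLV}. There are also inversion experiments, and {\em in trans} experiments in which one site lies on a separate molecule. We use only the three {\em in cis} deletions.

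\section{Normal form}

Let $B=\Delta\times[-1,1]$, where $\Delta$ is a disk. Diagrams are drawn in $\Delta$. Six points divide the equator $\partial\Delta\times\{0\}$ into arcs $c_1,x_3,c_2,x_1,c_3,x_2$, in this cyclic order. Throughout, $\{i,j,k\}=\{1,2,3\}$. A tangle $\T=s_1\cup s_2\cup s_3$ is in {\em normal form} if each string $s_i$ has the same endpoints as $x_i$. (In \cite{DLV}, $s_i$ is called $s_{jk}$.) The arc $c_i$ then joins $s_j$ to $s_k$, and pushing it into $B$ gives a 2-string tangle $O_i=\T\cup c_i$.

Two tangles are equal if they are isotopic rel $\partial B$. A {\em free} isotopy may move $\partial B$. A tangle is {\em split} if some properly embedded disk misses it and has strings on both sides. It is {\em rational} if it is freely isotopic to a tangle with no crossings, so rational tangles are split. Two strings are {\em parallel} if, together with two arcs in $\partial B$, they bound a disk that is otherwise disjoint from the tangle.

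\begin{defn}
A tangle $\T$ in normal form is a {\em solution tangle} if $\T\cup c_1\cup c_2\cup c_3$ is the unknot and, for each $i$, closing $O_i$ with the arcs $x_i$ and $x_j\cup c_i\cup x_k$ gives the right-handed $(2,4)$ torus link.
\end{defn}

\begin{defn}
For even integers $n_1,n_2,n_3$, the {\em standard} tangle $\T(n_1,n_2,n_3)$ is obtained from the crossingless tangle in normal form by giving the two ends at $c_i$ a total of $n_i$ half twists, for each $i$. The {\em PJH tangle} is $\T(-2,-2,-2)$.
\end{defn}

Capping $\T(n_1,n_2,n_3)$ with $c_i$ gives the {\em twist tangle} $\frac1{n_j+n_k}$. Signs are chosen so that $-\frac14$ closes to the right-handed link. The next two lemmas come from \cite[section 2]{DLV}, and we repeat their proofs.

\begin{lemma}\label{lem:cap}
If $\T$ is a solution tangle, then $O_i=-\frac14$ for each $i$. In particular, each string of $\T$ is unknotted.
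\end{lemma}

\begin{proof}
The double branched cover of $O_i$ has Dehn fillings $S^3$ and $\pm L(4,1)$, so it is the exterior of a strongly invertible knot. Hirasawa and Shimokawa \cite{HS} proved that no surgery on a nontrivial strongly invertible knot yields a lens space $L(2p,1)$. Hence the cover is a solid torus. A 2-string tangle with this cover is rational \cite{L}. The two closures of the rational tangle $p/q$ have determinants $|p|$ and $|q|$, so $O_i=\pm\frac14$. The handedness of the link fixes the sign.
\end{proof}

\begin{lemma}\label{lem:link}
In a normal form diagram of a solution tangle, any two strings cross a positive even number of times.
\end{lemma}

\begin{proof}
Orient the strings along the unknot $\T\cup c_1\cup c_2\cup c_3$, and let $\lambda_{ij}$ be half the sum of the signs of the crossings between $s_i$ and $s_j$. The sum $\lambda_{ij}+\lambda_{ik}$ depends only on $O_i$, and the three sums determine the three numbers. So by Lemma~\ref{lem:cap} these are the same as for the PJH tangle, where $|\lambda_{ij}|=1$.
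\end{proof}

\section{Disks in the tangle exterior}

\subsection{Handle addition}

A properly embedded disk in a 3-manifold $X$ is {\em essential} if its boundary bounds no disk in $\partial X$. We write $X[J]$ for $X$ with a 2-handle attached along a curve $J\subset\partial X$. Suppose that $\partial X$ is connected of genus at least two, and that a disk $D$ meets a curve $m\subset\partial X$ once. Two copies of $D$ joined by a band along $m$ form an essential disk that lies near $D\cup m$ and misses $m$. We call this {\em banding $D$ along $m$}.

The following lemma is a form of Wu's theorem \cite{Wu1}. The proof adapts the edge slide argument that Scharlemann and Thompson \cite{ST}, following Johannson, gave for the lemmas of Haken and of Casson and Gordon \cite{CG}.

\begin{lemma}\label{lem:handle}
Let $X$ be a compact orientable 3-manifold with connected boundary. Let $\gamma$ be a union of disjoint simple closed curves in $\partial X$, and let $J$ be a nonseparating curve of $\partial X$ that misses $\gamma$. Suppose that $X$ contains an essential disk missing $\gamma$, and that $X[J]$ contains an essential disk $Q$. Then $X$ contains an essential disk that misses $J$ and meets no component of $\gamma$ more often than $Q$ does.
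\end{lemma}

\begin{proof}
Let $N=X[J]$, and let $N^+$ be $N$ with a collar added outside. Then $X$ is the exterior in $N$ of the cocore $\tau$ of the 2-handle. The closure $V$ of $N^+-X$ is $\partial N\times I$ with one 1-handle attached, whose meridian is $J$. As $Q$ is essential, $\partial X$ has genus at least two.

We use the standard fact that, up to isotopy, $J$ is the only nonseparating curve of $\partial X$ that bounds a disk in $V$.\footnote{Put such a curve in minimal position with $J$ and cut along $J$, obtaining $\partial N$ with two holes. If the curve meets $J$, an outermost subdisk of its disk gives an arc from one hole to itself that cuts off a disk containing the other hole. All arcs from the second hole then go to the first, so the two holes carry different numbers of endpoints, which is absurd. So the curve misses $J$ and bounds a disk in $\partial N$. This disk contains exactly one hole, since the curve is nonseparating.} It is enough to find a disk that misses a curve isotopic to $J$ and meets $\gamma$ as required, because a curve can be put in minimal position with all components of $J\cup\gamma$ at once.

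Consider graphs $\Sigma\subset N$ that meet $\partial N$ only in univalent vertices off $\gamma$. Call $\Sigma$ a {\em spine} if some homeomorphism of $N^+$ fixes $\gamma$ and carries the exterior of $\Sigma$ in $N$ onto $X$. For example, $\tau$ is a spine. Choose a spine $\Sigma$ transverse to $Q$ with $|\Sigma\cap Q|$ minimal, and identify its exterior with $X$. After pruning edges with a free end, $\Sigma$ is either an arc, or a circle joined to $\partial N$ by a stem. By the fact above, a meridian of the arc or of the circle is isotopic to $J$. If $\Sigma$ misses $Q$, then $Q$ is the required disk.

Otherwise $P=Q\cap X$ is a planar surface, bounded by $\partial Q$ and by a meridian $\mu_v$ for each point $v\in\Sigma\cap Q$. These meridians miss $\gamma$. Among essential disks in $X$ that miss $\gamma$ and are transverse to $P$, choose $D$ so that $D\cap P$ has the fewest components.

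{\em There is a point $v$ such that no arc of $D\cap P$ has both ends on $\mu_v$.} If there are no arcs with both ends on one meridian, any $v$ will do. If there are, take one that is innermost in $Q$. The part of $P$ that it encloses is not a disk. For otherwise we could surger $D$ along that disk, or along an innermost circle in it, and get an essential disk that misses $\gamma$ and meets $P$ less. So the arc encloses some $\mu_v$, and this $v$ has the stated property.

{\em Case 1: $\partial D$ misses $\mu_v$.} If $v$ is not on a stem, then $D$ is the required disk. If $v$ is on the stem, then $\mu_v$ bounds a punctured torus in $\partial X$ that misses $\gamma$ and contains a meridian of the circle. If $\partial D$ lies outside this torus or is parallel to $\mu_v$, then again $D$ will do. If not, $\partial D$ meets some curve in the torus once. Banding $D$ along that curve gives a disk bounded by $\mu_v$, and we use this disk.

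{\em Case 2: $\partial D$ meets $\mu_v$.} Among the arcs of $D\cap P$ with an end on $\mu_v$, let $\alpha$ be outermost in $D$. It cuts off a subdisk $D'$ with $\partial D'=\alpha\cup\beta$, where $\beta$ meets $\mu_v$ only at one endpoint. Let $e$ be a very short segment of $\Sigma$ that starts at $v$, on the side of $Q$ toward which $\beta$ leaves $\mu_v$. Then $\beta$ runs over $e$ exactly once. Extend $\alpha$ to an arc $\bar\alpha\subset Q$ from $v$ to another point of $\Sigma\cap Q$, or to a point of $\partial Q-\gamma$.

View $D'$ as the core of a 2-handle attached to a neighborhood of $\partial N\cup\Sigma\cup\bar\alpha$. It misses $\gamma$ and runs once over each of the 1-handles $\bar\alpha$ and $e$, so it cancels either one. Therefore
\[
\Sigma'=(\Sigma-\operatorname{int}e)\cup\bar\alpha
\]
is also a spine. Push $\bar\alpha$ off $Q$ to the side opposite $e$, sliding its far end slightly along $\Sigma$ or $\partial N$. This removes the intersection $v$ and creates no new one, contrary to the choice of $\Sigma$.
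\end{proof}

\subsection{Split tangles}

In this subsection and the next, $\T$ is a tangle in normal form such that
\begin{equation}\tag{$*$}
\text{each $O_i$ is a twist tangle.}
\end{equation}
Its strings are therefore unknotted. Let $X$ be the exterior of $\T$, let $m_i\subset\partial X$ be a meridian of $s_i$, and put $M=m_1\cup m_2\cup m_3$. The essential disks in $X$ that miss $M$ are, up to isotopy, exactly the splitting disks of $\T$.

Let $J_i$ be the boundary of a small disk neighborhood of $c_i$ in $\partial B$. The curves $J_i,m_j,m_k$ cobound a pair of pants $\Pi_i\subset\partial X$. The meridians form a basis of $H_1(X)$, so no $m_i$ or $J_i$ is null-homologous in $X$, and none separates $\partial X$. The manifold $X[J_i]$ is the exterior of $O_i$. By $(*)$, it contains a splitting disk $Q_i$ that misses $M$ and meets each of $J_j$ and $J_k$ twice.

\begin{lemma}\label{lem:unique}
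Any two splitting disks of $\T$ that miss $c_1$ have isotopic boundaries in $\partial B-\T$.
\end{lemma}

\begin{proof}
Such a disk has $s_1$ on one side and the connected set $s_2\cup c_1\cup s_3$ on the other. Take two of them, $D$ and $D'$, with boundaries in minimal position in $\partial B-(\T\cup c_1)$. Remove the circles of $D\cap D'$ by surgery. If an arc remains, an outermost subdisk of $D'$ divides one of the two sides of $D$ into two balls. The part of $\T\cup c_1$ on that side is connected, so it misses one of these balls. That ball meets $\partial B$ in a bigon, contradicting minimality. So $\partial D$ and $\partial D'$ are disjoint. They partition the six endpoints in the same way, and hence are parallel.
\end{proof}

\begin{prop}\label{prop:split}
If $\T$ satisfies $(*)$ and is split, then $\T$ is standard.
\end{prop}

\begin{proof}
Let $j\in\{2,3\}$. Lemma~\ref{lem:handle} with $(\gamma,J,Q)=(M,J_j,Q_j)$ gives a splitting disk that misses $J_j$. So the lemma applies again, with $(\gamma,J,Q)=(M\cup J_j,J_1,Q_1)$. This gives a splitting disk $D_j$ that misses $J_1$ and meets $J_j$ at most twice. The disk in $\partial B$ around $c_1$ does not contain both ends of any string, so $\partial D_j$ lies outside it, and $D_j$ misses $c_1$.

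By Lemma~\ref{lem:unique}, $\partial D_2$ and $\partial D_3$ are isotopic. Putting this curve in minimal position with $J_1\cup J_2\cup J_3$, we get one disk $D$ that cuts off $s_1$, misses $J_1$, and meets each of $J_2,J_3$ at most twice. It separates the two ends of $c_2$, and those of $c_3$. So after an isotopy $\partial D$ misses $c_1$ and crosses each of $c_2,c_3$ once.

On the side of $D$ that contains $s_1$ there is now an arc $y\subset\partial B$ joining the ends of $s_1$, whose interior misses $c_1\cup c_2\cup c_3$. As $s_1$ is unknotted, it is parallel to $y$ in the complement of the other strings. The sphere $\partial B$ cut along the $c_i$ is a pair of pants, so Dehn twists along $J_2$ and $J_3$ carry $y$ to $x_1$. These twists change $\T$ by adding full twists at $c_2$ and $c_3$, which affects neither $(*)$ nor being standard. We may therefore assume that $s_1$ is $x_1$ pushed slightly into $B$.

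Then $O_2$ is just $s_2\cup s_3$, with one end of $s_3$ slid along the arc $c_2\cup x_1$ of the equator. By $(*)$, $s_2\cup s_3$ is a crossingless tangle with some number $n$ of half twists added at $c_1$. Thus $\T=\T(n,0,0)$.
\end{proof}

\subsection{Parallel strands}

\begin{prop}\label{prop:parallel}
If $\T$ satisfies $(*)$ and has parallel strands, then $\T$ is split.
\end{prop}

\begin{proof}
Say $s_1$ and $s_2$ are parallel. The disk between them meets $m_1$ once and misses $m_3$. Banding it along $m_1$ gives an essential disk that misses $m_1\cup m_3$. Lemma~\ref{lem:handle} with $(\gamma,J,Q)=(m_1\cup m_3,J_2,Q_2)$ then gives an essential disk $D$ that misses $m_1\cup m_3\cup J_2$. Being null-homologous in $X$, the curve $\partial D$ is parallel to none of these three curves. Hence it lies outside $\Pi_2$.

Let $Y=X[m_1]$, the exterior of $s_2\cup s_3$. We claim that $D$ is essential in $Y$. A disk in $\partial Y$ bounded by $\partial D$ cannot contain $m_3$, so it misses $\Pi_2$. It therefore contains at most one of the two disks that the 2-handle contributes to $\partial Y$. This would make $\partial D$ trivial or parallel to $m_1$ in $\partial X$, which proves the claim.

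Since $s_3$ is unknotted, $Y[m_2]$ is a solid torus with a meridian disk $Q$ that meets $m_3$ once. Apply Lemma~\ref{lem:handle} to $Y$ with $\gamma=m_3$ and $J=m_2$. We get an essential disk that misses $m_2$ and meets $m_3$ at most once. After banding along $m_3$ if necessary, it misses both, so it splits $s_2\cup s_3$. A free isotopy moves $s_1$ arbitrarily close to $s_2$, so $\T$ is split too.
\end{proof}

The last paragraph is closely related to the genus two case of Gordon's theorem on primitive curves \cite{G}, and to Wu's treatment of graph planarity in \cite{Wu2}.

\begin{thm}\label{thm:main}
A solution tangle that is rational, is split, or has parallel strands is the PJH tangle.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cap} the tangle satisfies $(*)$. By Propositions~\ref{prop:parallel} and~\ref{prop:split} it is some $\T(n_1,n_2,n_3)$. The three equations $n_j+n_k=-4$ give $n_1=n_2=n_3=-2$.
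\end{proof}

\section{Other solutions need 8 crossings up to free isotopy}

Fix a diagram in $\Delta$ of a 3-string tangle $\T$. We will shorten each string from both ends. At any stage, the surviving arc of a string is its {\em core}, the ends of the core are {\em tips}, and the two erased arcs are {\em tails}. The cores form a plane graph $\Gamma$, whose vertices are the six tips and the crossings in which both strands belong to cores. (This is a diagram with free ends, like Turaev's knotoids \cite{Tu}.) Let $U$ be the region of $\Delta-\Gamma$ that contains $\partial\Delta$, and let $Z\subset\Gamma$ be its frontier. A tip is {\em exposed} if it lies on $Z$.

Each tip is marked {\em up} or {\em down}. The marked graph represents the tangle in which a vertical segment joins each tip to the top or the bottom of $B$. Start with very short tails and all tips up. This represents a tangle freely isotopic to $\T$, and so does the result of either of the following moves.
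\begin{itemize}
\item[(a)] Reverse the mark of an exposed tip. The vertical segment swings around in the wall over an arc in $U$ from the tip to $\partial\Delta$.
\item[(b)] Move a tip along its core to just beyond the first crossing of $\Gamma$, provided that the tip is up and the core passes over there, or the tip is down and the core passes under. The vertical segment slides along the core.
\end{itemize}
Perform (b) as long as possible, using (a) only to enable an immediate move (b) at the same tip. Each move (b) removes a crossing from $\Gamma$, so the process stops. From now on $\Gamma$, $U$ and $Z$ refer to the final stage.

\begin{lemma}\label{lem:trim}
Suppose that $\T$ is not split.
\begin{enumerate}
\item No tip is exposed.
\item Every tail crosses $Z$. Call its crossing with $Z$ that is nearest to $\partial\Delta$ along the tail its {\em exit}. The six exits are distinct, and none is a vertex of $\Gamma$.
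\item If the exit is the only crossing on a tail, then the string alternates (over and under) between the exit and the first crossing of $\Gamma$ on its core.
\item $Z$ contains a crossing of $\Gamma$, and at each such crossing it contains an edge of both strands. If there is only one such crossing, then $Z$ is a single loop.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The core of an exposed tip has no crossing in $\Gamma$, since otherwise a further move would be available. So both its tips are exposed, and we may mark both up. The wall above the core then shows that this string is parallel into $\partial B$ in the complement of the others. So $\T$ would be split.

(2) By (1), a tail starts in $U$ and ends in another region. An exit is a crossing of a core with just one tail.

(3) The only move (b) at this tip was made at the exit, so the mark of the tip records whether the string passes over or under there. No further move is possible.

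(4) By (1), $Z$ is a nonempty union of edges whose endpoints are crossings. At such a crossing $U$ fills a quadrant, and the two sides of a quadrant lie on different strands. If there is only one crossing on $Z$, the edges of $Z$ are loops. Two loops would form a closed component.
\end{proof}

Suppose that $\T$ is not split and that $Z$ is a simple closed curve. The rest of $\Gamma$ then lies inside $Z$. At a crossing $v$ of $\Gamma$ on $Z$, each of the two strands runs along $Z$ on one side of $v$ and goes inside $Z$ on the other. Follow these inward strands along their strings all the way to $\partial\Delta$, and call the resulting arcs the {\em legs} at $v$. A leg is {\em clean} if its only crossing besides $v$ is the exit of its own tail. We write $v^+$ for passing over at $v$, and $v^-$ for passing under.

\begin{lemma}\label{lem:trap}
Suppose that the legs $\ell,\ell'$ at $v$ are clean, and that the exit $x$ of $\ell$ lies on the edge of $Z$ that continues $\ell$ through $v$. Let $a$ be the part of this edge that continues $\ell$ from $v$ to $x$. Then the exit $y$ of $\ell'$ lies on $a$. Up to mirror image, the points $v,x,y$ are met in the order
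\[
x^+\,v^-\,y^+\,x^- \quad\text{along $\ell\cup a$, starting from $\partial\Delta$,}
\]
and in the order $v^+\,y^-$ along $\ell'$, starting from $v$.
\end{lemma}

\begin{proof}
The part of $\ell$ from $v$ to $x$ is a chord of $Z$, and together with $a$ it bounds a disk $W$ inside $Z$. The other strand crosses $\ell\cup a$ at $v$, so $\ell'$ starts in $W$. It does not cross $\ell$, so it leaves $W$ through $a$. We may suppose that $\ell$ passes under at $v$. By Lemma~\ref{lem:trim}(3), $\ell$ passes over at $x$ and $\ell'$ passes under at $y$.
\end{proof}

\begin{lemma}\label{lem:loop}
If $Z$ is a single loop and both legs at its vertex are clean, then the string containing $Z$ is knotted.
\end{lemma}

\begin{proof}
This string is $\ell\cup Z\cup\ell'$. By Lemma~\ref{lem:trap} its self-crossings read $x^+v^-y^+x^-v^+y^-$, up to mirror image. This is a trefoil.
\end{proof}

\begin{cor}\label{cor:seven}
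A solution tangle that is freely isotopic to a tangle with at most seven crossings is the PJH tangle.
\end{cor}

\begin{proof}
Suppose that the tangle is not split, and trim a diagram with at most seven crossings. By Lemma~\ref{lem:trim}, the crossings are the six exits and one vertex, and $Z$ is a loop at that vertex. So the legs are clean, and by Lemma~\ref{lem:loop} a string is knotted. This contradicts Lemma~\ref{lem:cap}. Hence the tangle is split, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Other solutions need 10 crossings in normal form}

\begin{thm}\label{thm:nine}
A solution tangle that has a diagram in normal form with at most nine crossings is the PJH tangle.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main} it suffices to show that the tangle $\T$ is split. Suppose that it is not, and trim the given diagram.

\medskip
\noindent{\bf Case I: some string, say $s_3$, contains no edge of $Z$.}

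The vertices of $\Gamma$ on $Z$ and the four exits of $s_1$ and $s_2$ do not involve $s_3$. By Lemma~\ref{lem:link}, at least four other crossings do. Since there is at least one vertex on $Z$, this accounts for all nine crossings. Thus $Z$ has exactly one vertex $v$ and is a loop, lying on $s_1$ say, and $s_3$ crosses $s_1$ exactly twice. These two crossings must be the exits of $s_3$. So every crossing on $s_1$ is either $v$ or an exit, and the legs at $v$ are clean. By Lemma~\ref{lem:loop}, $s_1$ is knotted, contradicting Lemma~\ref{lem:cap}.

\medskip
\noindent{\bf Case II: every string contains an edge of $Z$.}

No component of $\Gamma$ is enclosed by another. If there were more than one, an arc in $U$ would separate them, and the wall over this arc would split the tangle. So $\Gamma$ is connected. Let $n$ be its number of crossings. There are six exits, so $n\le3$. The graph has $n+6$ vertices and $2n+3$ edges, so its first Betti number is $n-2$. It is not a tree, because no tip is exposed. Hence $n=3$ and $\Gamma$ has exactly one cycle. The trees attached to this cycle end in tips, so they lie inside it, and the cycle is $Z$.

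As $Z$ contains an edge of every string, it is a triangle with one side on each string. Each string consists of its side and two legs. The nine crossings are the three corners and the six exits, so all legs are clean.

By Lemma~\ref{lem:link}, the number of crossings between different strings is even. So one of the nine is a self-crossing. It is not a corner, and therefore some leg $\ell$ exits through the side on its own string. Apply Lemma~\ref{lem:trap} at the corner $v$ where $\ell$ starts, with the notation used there. No leg other than $\ell'$ starts in the disk $W$, and no leg crosses $\ell$. So $y$ is the only crossing in the interior of $a$, and $x$ and $y$ are consecutive exits on $Z$.

Outside $Z$ the tails are disjoint, so $\ell$ and $\ell'$ end at consecutive endpoints on $\partial\Delta$. They lie on different strings, so these endpoints are joined by some $c_i$. The arc $\ell'\cup c_i\cup\ell\cup a$ of the knot $\T\cup c_1\cup c_2\cup c_3$, extended slightly at both ends, crosses only itself. Up to mirror image its crossings read
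\[
v^+\,y^-\,x^+\,v^-\,y^+\,x^- .
\]
So this knot has a trefoil summand. But it is the unknot, a contradiction.
\end{proof}

\begin{remark}
The framing of \cite{PJH} differs from the normal form by one half twist \cite[section 2]{DLV}. In that framing, then, any other solution of the three {\em in cis} deletion equations has at least nine crossings.
\end{remark}

\end{document}
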